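\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{{\rm\ GeV}}
\newcommand{\TeV}{{\rm\ TeV}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{A Lower Bound on the Cosmological Neutrino Asymmetry from L-balls in the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Affleck-Dine mechanism can make the neutrino asymmetry much larger than the baryon asymmetry, but estimates of the ratio depend on unknown couplings and mass scales. We show that a large ratio is unavoidable if both asymmetries come from one flat direction of the gauge-mediated MSSM, whose L-balls dominate the Universe before they decay. Thermal evaporation of an L-ball and its decay in vacuum are the same surface process, so the rate that produces the baryons is tied to the rate that fixes the final entropy. For the $LLe^c$ direction and L-ball frequencies up to 1 TeV, the observed baryon asymmetry then requires $|n_L/s|\gtrsim 3\times10^{-5}\max(1,Y^{2/7})$, where $Y\lesssim10^4$ is the lepton number per unit entropy held in the balls at sphaleron freeze-out. The bound contains no supersymmetry breaking scale and holds for any earlier thermal history. An explicit example lies within a factor of two of it, close to the sensitivity of present helium data. For a tau flavour asymmetry with zero total lepton number the bound is about a hundred times larger.
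\end{abstract}

\newpage

\section{Introduction}

Observation allows the lepton asymmetry of the Universe, $\eta_L=n_L/s$, to exceed the baryon asymmetry, $\eta_B=8.7\times10^{-11}$, by seven orders of magnitude. Such an asymmetry would affect Big Bang nucleosynthesis (BBN) and could drive the production of sterile neutrino dark matter. It is much less clear why it should be there.

McDonald \cite{mcd} offered a reason within the minimal supersymmetric Standard Model (MSSM). If the Affleck-Dine (AD) mechanism \cite{ad} generates B and L along flat directions lifted at dimensions four and six respectively, then $\eta_L/\eta_B\sim10^8-10^9$, up to unknown couplings and phases. The proposal needs anthropic selection of the flat directions. It also needs $\eta_L\gtrsim0.016$ to keep the sphalerons switched off. That range is excluded if oscillations equalize the neutrino flavours \cite{osc}, and a later calculation found a still higher threshold \cite{bp}.

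Two other routes have been developed. A flavour asymmetry with zero total lepton number gives a small, calculable baryon asymmetry \cite{mmr}. A non-zero total can be hidden from the sphalerons inside leptonic Q-balls, or L-balls, as proposed by Kawasaki, Takahashi and Yamaguchi (KTY) \cite{kty} and updated in Refs.~\cite{km,kkm}. The baryons then come from the small part of the charge that escapes early. Akita, Hamaguchi and Ovchynnikov (AHO) \cite{aho} have recently combined the two routes. These L-ball studies exhibit regions of parameter space with a large asymmetry. Their results depend on high powers of the supersymmetry (SUSY) breaking scales, on a fit to simulations of Q-ball formation, and on the thermal history.

Here we show that in the L-ball scenario the observed $\eta_B$ implies a {\it lower bound} on $|\eta_L|$, from which the SUSY breaking scales, the charge of the balls and the number of decay channels all cancel. The reheating temperature, AD amplitude and CP phase enter through a single number, raised to the power $2/7$. One flat direction suffices, and neither anthropic selection among several directions nor symmetry non-restoration is used. To our knowledge no such bound has been given before.

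\section{Lepton Asymmetry, Sphalerons and Current Limits}

We write $s=\sigma T^3$ with $\sigma=2\pi^2g/45$, so that $\sigma=46.8$ for the full Standard Model, and use $M_P=2.4\times10^{18}\GeV$.

If the three neutrino flavours share a degeneracy parameter $\xi$ at BBN, then $\eta_L=0.106\,\xi$, and the helium fraction shifts by $\delta Y_p/Y_p\approx-\xi$ \cite{pitrou}. The measured value is $Y_p=0.2458\pm0.0013$, against a standard prediction of $0.2467$ \cite{lbt}. This corresponds to
\begin{equation}\label{obs}
\eta_L\approx(4\pm6)\times10^{-4}.
\end{equation}
Much larger primordial asymmetries remain possible for particular flavour compositions \cite{flav}.

Sphalerons freeze out at $T_f\approx130\GeV$ \cite{sph}. Faster expansion raises $T_f$ slightly, which only strengthens the bounds below. At freeze-out the plasma has $B=c\,(B-L)$ with $12/37\le c\le28/79$ \cite{conv}, and we use the largest value, $c=0.354$. If a fraction $F_f\ll1$ of the lepton number has reached the plasma by then,
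\begin{equation}\label{conv}
\eta_B=-c\,F_f\,\eta_L .
\end{equation}
For a tau asymmetry with zero total lepton number the same relation holds with $\eta_L\to\eta_{L_\tau}$ and $c\to0.030\,h_\tau^2=3\times10^{-6}$, where $h_\tau$ is the tau Yukawa coupling \cite{mmr,aho}.

We will also need the free energy cost of putting lepton number into the plasma. Let the densities of $L_i-B/3$ be $q_i\ell$, with the $q_i$ fixed by the flat direction. In linear response each Weyl fermion has $n=\mu T^2/6$, and each complex scalar twice this.

The traceless part of $q_i$ involves three Weyl leptons per generation and affects neither hypercharge nor the sphalerons, so its susceptibility is $T^2/2$. For the trace we impose neutrality under the hypercharge $y$. The weighted sums of $(B-L)^2$, $(B-L)y$ and $y^2$ over all species are 13, 8 and 11, which gives a susceptibility $(13-8^2/11)T^2/6=79T^2/66$. The free energy density is therefore raised by $\ell^2/(2\chi T^2)$, where
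\begin{equation}\label{chi}
\frac1\chi=\frac{66}{79}\Big(\sum_iq_i\Big)^2+2\sum_i(q_i-\bar q)^2
\end{equation}
and $\bar q$ is the mean of the $q_i$. An $LLe^c$ direction has $q=(1,1,-1)$ and $\chi=0.162$. A $Qu^cLe^c$ direction has $q=(1,-1,0)$ and $\chi=1/4$.

\section{Flat Directions and the Evaporation of L-balls}

In gauge mediation the potential along a flat direction is nearly constant at large field, and the AD condensate breaks up into Q-balls \cite{form}. A ball containing $Q$ scalar quanta has frequency, mass and radius \cite{dks}
\begin{equation}\label{ball}
\omega=\sqrt2\,\pi\zeta M_FQ^{-1/4},\qquad M=\tfrac43\,\omega Q,\qquad R=\pi/\omega ,
\end{equation}
where $M_F$ is the SUSY breaking scale and $\zeta\approx3$. We take $\omega$ to be below the sfermion and gaugino masses.

Let $r$ be the number of fields in the flat direction monomial, so $r=3$ for $LLe^c$ and $r=4$ for $Qu^cLe^c$. The ball carries flavour charges $q_iQ/r$. Its energy per unit lepton number, $E$, and the chemical potential of the plasma per unit of $Q$, $\mu$, are
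\begin{equation}\label{Emu}
E=\tfrac43\,r\omega,\qquad \mu=\frac{\ell}{r\chi T^2}.
\end{equation}
We treat the charge as positive and restore its sign from \eq{conv}.

A ball decays in vacuum by creating fermion pairs at its surface \cite{ccgm,ky}. Evaporation in a plasma is usually treated as a separate process \cite{ls,bj}, with a rate suppressed by $T^2/m_\phi^2$ below the sfermion mass $m_\phi$ \cite{kty,km}. However, it is known from work on Q-ball dark matter that a quark striking a ball returns as an antiquark with probability of order one \cite{kls}. This is the analogue of Andreev reflection from a superconductor. We can therefore treat decay and evaporation together, using the standard scattering formula for such an interface \cite{btk}. We work to leading order in the couplings and treat the surface as locally flat.

Consider a massless lepton outside the ball. Inside, it pairs with a gaugino and acquires a mass far above $T$. Outside, the gaugino is too heavy to propagate. The lepton is thus totally reflected, and the Majorana mass of the gaugino allows it to return as an antilepton.

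A phase rotation of the lepton field removes the time dependence $e^{-i\omega t}$ of the background. A mode of frequency $x$ then couples a lepton of energy $x+\omega$ to an antilepton of energy $x-\omega$, with negative energies describing holes. The momentum ${\bf p}$ along the surface is conserved, and both waves propagate only if $|{\bf p}|<\big||x|-\omega\big|$. Let $A(x,{\bf p})\in[0,1]$ be the conversion probability, which by unitarity is the same in both directions. The incoming occupation numbers are $f(x+\delta)$ for leptons and $f(x-\delta)$ for antileptons, where $f(x)=1/(e^{x/T}+1)$ and $\delta=\omega-\mu$. The outward flux of charge in this channel is
\begin{equation}\label{flux}
J=\int_{-\infty}^{\infty}\frac{dx}{2\pi}\int\frac{d^2p}{(2\pi)^2}\,
A(x,{\bf p})\,\big[f(x-\delta)-f(x+\delta)\big].
\end{equation}
Each conversion moves two units of charge, and this factor cancels the double counting of $x$ and $-x$. We note that $J$ has the sign of $\omega-\mu$.

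At $T=\mu=0$ the bracket is 1 for $|x|<\omega$ and 0 otherwise, which gives the vacuum flux
\begin{equation}\label{J0}
J_0=\frac1\gamma\,\frac1{8\pi^2}\int_{-\omega}^{\omega}(\omega-|x|)^2dx=\frac{\omega^3}{12\pi^2\gamma}.
\end{equation}
Here $1/\gamma$ is the average of $A$. For the balls of \eq{ball} the vacuum rate is close to its Pauli-saturated value \cite{ky,km}, so $\gamma\approx1$.

For $T>0$ and $0\le\mu\le\omega$ the bracket is at most 1, so the region $|x|<\omega$ contributes at most $J_0$. For $|x|=\omega+k$ with $k>0$, convexity of $f$ gives
\[
f(k+\mu)-f(k+\mu+2\delta)\le-2\delta f'(k).
\]
Using $A\le1$ and $-\int_0^\infty k^2f'\,dk=\pi^2T^2/6$, we find
\begin{equation}\label{Jbound}
J\le J_0+\frac{(\omega-\mu)T^2}{12}.
\end{equation}

This becomes an equality for $\omega\ll T$, where $A$ may be evaluated at $\omega=0$. The wall is then invariant under boosts along its surface, so we can go to the frame with ${\bf p}=0$. There, conservation of angular momentum about the normal forces the helicity to flip on reflection, and the lepton must return as an antilepton. The helicity of a massless particle is boost invariant, so $A=1$ at every angle and for every wall profile. In particular there is no suppression by $T^2/m_\phi^2$.

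Decay and evaporation thus use the same channels and the same area. Let $F$ be the fraction of the charge that has left the balls, and let $\Gamma_Q=-\dot Q/Q$ be their initial decay rate in vacuum. For $F\ll1$, dividing \eq{Jbound} by \eq{J0} gives
\begin{equation}\label{rate}
\frac{dF}{dt}\le\Gamma_Q\left[1+\gamma\pi^2\,\frac{T^2(\omega-\mu)_+}{\omega^3}\right],
\end{equation}
where $u_+=\max(u,0)$. Slow diffusion away from a ball \cite{bj} raises the local value of $\mu$ and lowers the flux, so \eq{rate} needs no transport coefficient. If superpartners are abundant in the plasma they add channels, and $\gamma$ and $\chi$ should be read as the largest values attained. We keep both explicit, and set $\gamma=1$ in numerical results.

\section{Affleck-Dine Cosmology with L-ball Domination}

In addition to \eq{rate} and linear response of the plasma, we assume the following, as in the KTY scenario.
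\begin{enumerate}
\item[(a)] The condensate forms identical balls, described by \eq{ball}, with one sign of charge and negligible charge left outside.
\item[(b)] The balls dominate the energy density well before they decay, and are the only source of entropy after $T_f$.
\item[(c)] The baryon asymmetry comes from the balls through \eq{conv}.
\end{enumerate}
All of the earlier history is summarized by
\begin{equation}\label{Y}
Y=\left.\frac{|n_L|}{s}\right|_{T_f},
\end{equation}
where $n_L$ is the lepton number held in the balls. Assumption (b) means that $Y\gg|\eta_L|$. For orientation, an AD field that starts to rotate with amplitude $\phi_0$ at $H\approx m_{3/2}$ gives $Y\sim0.1\,(T_R/m_{3/2})(\phi_0/M_P)^2$. This is $10^2-10^4$ for a gravitino mass $m_{3/2}=1\GeV$, a reheating temperature $T_R=10^5\GeV$ and $\phi_0=(0.1-1)M_P$.

We first express $\Gamma_Q$ in terms of $\eta_L$. The balls decay at a temperature of about $E|\eta_L|\ll\omega$, where blocking by the plasma is negligible. Since $\dot Q\propto-\omega^3R^2\propto-Q^{-1/4}$, their mass per comoving volume is
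\[
{\cal M}={\cal M}_0(1-t/\tau)^{3/5},\qquad \tau=\frac{4}{5\Gamma_Q}.
\]
By (b) we may neglect the earlier radiation. The total comoving energy then never exceeds ${\cal M}_0$, and the Friedmann equation gives $a^3\le3{\cal M}_0t^2/(4M_P^2)$.

The comoving entropy obeys $T\,dS\le|d{\cal M}|$, which we integrate as in Ref.~\cite{st}. If $\sigma_D\le\sigma$ is the value of $s/T^3$ during the decay,
\begin{equation}\label{S}
S^{4/3}\le\frac43\sigma_D^{1/3}\int a\,|d{\cal M}|
\le\frac43\sigma_D^{1/3}\,I\,{\cal M}_0\left(\frac{3{\cal M}_0\tau^2}{4M_P^2}\right)^{1/3},
\end{equation}
where $I=\frac35\int_0^1u^{2/3}(1-u)^{-2/5}du=0.705$. Any mass lost earlier by evaporation is released at smaller $a$ and lowers $S$. Since $|\eta_L|={\cal M}_0/(ES)$, it follows that
\begin{equation}\label{Gamma}
\Gamma_QM_P\le b\,\sigma_D^{1/2}E^2\eta_L^2,\qquad b=\tfrac{16}{15}I^{3/2}=0.632 .
\end{equation}
Thus $\eta_L$ limits $\Gamma_Q/\omega^2$, which is the combination that controls the thermal term in \eq{rate}.

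We next bound $F$ without specifying the thermal history. Define $\theta=T_fa_f/a$, where $a_f$ is the scale factor at freeze-out. Comoving entropy cannot decrease, so $T\le\theta$ at all earlier times. The lepton density in the balls is $Y\sigma\theta^3$, and other forms of energy can only increase the expansion rate, so
\[
H\ge H_Q\equiv\frac1{M_P}\left(\frac{EY\sigma\theta^3}{3}\right)^{1/2}.
\]
By \eq{Emu}, $\mu T^2=FY\sigma\theta^3/(r\chi)$, whatever the value of $T$. Hence \eq{rate} implies
\begin{equation}\label{ode}
\frac{dF}{d\ln a}\le\frac{\Gamma_Q}{H_Q}\left[1+\frac{\gamma\pi^2\theta^2}{\omega^2}
\Big(1-\frac F{F_{eq}}\Big)_+\right],\qquad
F_{eq}=\frac{r\chi\omega}{\sigma Y\theta}.
\end{equation}
This covers radiation domination, incomplete reheating, and heating of the plasma by the balls themselves.

To solve \eq{ode} we introduce
\[
z=\frac{2\gamma\pi^2\Gamma_Q\theta^2}{3\omega^2H_QF_{eq}}\propto a^{-3/2},\qquad
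F_v=\frac{2\Gamma_Q}{3H_Q}.
\]
Then $F_{eq}=F_*z^{-2/3}$, where, using $E=4r\omega/3$,
\begin{equation}\label{Fstar}
F_*=\chi^{1/3}\left(\frac{\gamma\pi^2\Gamma_QM_P}{\omega^2\sigma Y}\right)^{2/3},
\end{equation}
and \eq{ode} becomes
\begin{equation}\label{odez}
-\frac{d}{dz}(F-F_v)\le(F_{eq}-F)_+ .
\end{equation}
Now consider the function
\begin{equation}\label{Fth}
F_{th}(z)=F_*\int_0^\infty(z+u)^{-2/3}e^{-u}\,du .
\end{equation}
It satisfies $F_{th}<F_{eq}$ and $F_{th}\le\Gamma(1/3)F_*$, and integration by parts gives $-dF_{th}/dz=F_{eq}-F_{th}$. The difference $F-F_v-F_{th}$ is negative when the balls form. Wherever it is positive we have $(F_{eq}-F)_+\le F_{eq}-F_{th}$, so by \eq{odez} it cannot be increasing there. It therefore never becomes positive, and
\[
F_f\le\Gamma(1/3)F_*+F_v(T_f).
\]
Inserting \eq{conv}, and \eq{Gamma} with $\sigma_D\le\sigma$, we obtain our main result,
\begin{equation}\label{main}
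\frac{|\eta_B|}{c}\le
\Gamma(\tfrac13)\,\chi^{1/3}\left(\frac{16\pi^2b\gamma r^2}{9\sqrt\sigma}\right)^{2/3}
\frac{|\eta_L|^{7/3}}{Y^{2/3}}
+\frac{2b}{\sqrt3}\left(\frac E{T_f}\right)^{3/2}\frac{|\eta_L|^3}{Y^{1/2}} .
\end{equation}
The first term contains no mass scale.

For the $LLe^c$ direction this reads
\begin{equation}\label{num}
|\eta_B|\le3.1\,\frac{|\eta_L|^{7/3}}{Y^{2/3}}
+2.1\left(\frac\omega{T_f}\right)^{3/2}\frac{|\eta_L|^3}{Y^{1/2}} .
\end{equation}
The first term alone reaches the observed $\eta_B$ at $|\eta_L|=3.0\times10^{-5}Y^{2/7}$. Up to this value, the ratio of the second term to the first is at most $6.5\times10^{-4}(\omega/T_f)^{3/2}Y^{5/14}$. This is below $0.38$ for $\omega\le1\TeV$ and $Y\le10^4$. Throughout that range we therefore have
\begin{equation}\label{floor}
-\eta_L\ge2.6\times10^{-5}\,Y^{2/7}=3.6\times10^{-4}\left(\frac Y{10^4}\right)^{2/7}.
\end{equation}
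Any smaller $|\eta_L|$ would give $\mu/T_f=\sigma YF_f/(r\chi)<0.7$. The corrections to linear response at freeze-out, of order $\mu^2/\pi^2T_f^2$, are then about $5\%$ or less.

A second bound is useful at small $Y$. We drop $\mu$ from \eq{rate} and use the radiation density, $H\ge\sqrt\sigma\,T^2/(2M_P)$. Let $N_e$ be the number of e-folds between formation of the balls and $T_f$. Then $\int T^2dt\le2M_PN_e/\sqrt\sigma$, and for non-negative pressure $t_f\le2/(3H)\le4M_P/(3\sqrt\sigma\,T_f^2)$. With \eq{Gamma} this gives
\begin{equation}\label{cube}
|\eta_B|\le c\,b\,|\eta_L|^3\left[\frac{32\pi^2}{9}\gamma r^2N_e+\frac43\Big(\frac E{T_f}\Big)^2\right].
\end{equation}
Even $N_e=40$, a fall in the density of balls by 52 orders of magnitude, leaves
\begin{equation}\label{floor2}
-\eta_L\ge3\times10^{-5}
\end{equation}
for $LLe^c$ with $\omega\le1\TeV$, independently of $Y$.

We have not calculated $\gamma$ and $\chi$ at temperatures above the superpartner masses, but the bounds depend on them weakly. \eq{floor} scales as $\gamma^{-2/7}\chi^{-1/7}$ and \eq{floor2} as $\gamma^{-1/3}$, so tripling both quantities would lower either bound by at most a factor of 1.6.

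Little has been lost in these inequalities. Since $Ht\le2/3$, radiation emitted at $t'$ keeps at least a fraction $(t'/t)^{2/3}$ of its energy at $t$. Together with ${\cal M}_0-{\cal M}\le{\cal M}_0t/\tau$, this shows that the comoving energy is at least ${\cal M}_0(1-2t/5\tau)$. The scale factor is then at least $0.926$ times the value used in \eq{S}, so for constant $\sigma_D$, \eq{Gamma} fixes $|\eta_L|$ to within $6\%$.

Similarly, \eq{odez} is an equality if $\omega\ll T_f$, the balls are smaller than the lepton mean free path, and the expansion is adiabatic and ball-dominated from $z\gg1$ onwards. In that case
\begin{equation}\label{exact}
\eta_B=-c\,\eta_L\,F_{th}(z_f),\qquad z_f=\big(F_*/F_{eq}(T_f)\big)^{3/2},
\end{equation}
with $F_v$ negligible. The baryon asymmetry is then set by the freeze-out of chemical equilibrium between the balls and the plasma.

As an explicit example, take $\omega=40\GeV$, $Y=3\times10^3$ and $\eta_L=-5.5\times10^{-4}$, with $g\approx15$ during the decay. Then $F_*=3.7\times10^{-7}$, $z_f=0.20$ and $F_{th}(z_f)=4.5\times10^{-7}$, which reproduces the observed $\eta_B$ to leading order in $\omega/T_f$. The asymmetry is less than twice the value $3.0\times10^{-4}$ required by \eq{num}. The balls leave equilibrium at $T\approx380\GeV$ and decay after $10^{-4}$ s. With three decay channels they have $Q\approx2\times10^{22}$ and $M_F\approx10^6\GeV$, a scale within the range studied in Refs.~\cite{kty,km,aho}. For equalized flavours $Y_p$ rises by about $0.001$, and the example lies $1.6$ standard deviations from the central value in \eq{obs}.

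The argument also applies to a $Qu^cLe^c$ direction carrying tau flavour. We take $\omega\le T_f$, so that linear response holds. With $r=4$, $\chi=1/4$ and $c=3\times10^{-6}$, \eq{main} gives
\begin{equation}\label{tau}
|\eta_{L_\tau}|\ge3.5\times10^{-3}\,Y^{2/7}\qquad(1\le Y\le10).
\end{equation}
Because $J$ has the sign of $\omega-\mu$, we also have $F_f\le F_{eq}(T_f)$, a limit that AHO used for evaporation at high temperature. It gives $|\eta_{L_\tau}|\ge1.3\times10^{-3}\,YT_f/\omega$. So for $Y\ge10$ the ratio $|\eta_{L_\tau}|/\eta_B$ must exceed $10^8$.

Our treatment differs from earlier L-ball calculations in two respects. The first is the evaporation rate. When evaporation and decay are modelled separately, the sfermion mass and the diffusion constant remain in the relation between $\eta_B$ and $\eta_L$, and each thermal history needs its own formula \cite{kty,km}. \eq{rate} removes this dependence.

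The second is the entropy. Refs.~\cite{kty,km,aho} take the energy per unit charge at decay to be that of the original condensate, which is set by $m_{3/2}$. The energy actually released is the mass of the balls. For the benchmark of Ref.~\cite{km}, the quoted ball parameters give $\omega=25\GeV$ and an energy of $33\GeV$ per lepton, whereas $m_{3/2}=0.5\GeV$. With the quoted decay rate, \eq{Gamma} then gives $|\eta_L|\approx7\times10^{-5}$ rather than $4\times10^{-3}$. Either the asymmetry or the assumed charge of the balls must be revised there. Our bounds hold in both cases, since they use no formula for that charge.

\section{Conclusions}

If the baryons come from L-balls that dominate the Universe, a large neutrino asymmetry must accompany them. A small $|\eta_L|$ requires the balls to produce a great deal of entropy, and hence to be long-lived. Long-lived balls also evaporate slowly, and release too little charge before sphaleron freeze-out. \eq{main} makes this quantitative. For $LLe^c$ it requires $|\eta_L|/\eta_B\gtrsim3\times10^5$, rising to $4\times10^6$ at $Y=10^4$. This is below the ratio $10^8-10^9$ estimated in Ref.~\cite{mcd}, as it must be to respect \eq{obs}. For tau flavour asymmetries with $Y\ge10$, a ratio of $10^8$ reappears as a lower limit.

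The result rests on assumptions (a)--(c) and on a leading-order treatment of the ball surface. In particular we have not treated a broad distribution of ball charges or a mixture of balls and anti-balls.

Within these assumptions the total lepton asymmetry is negative. For $Y\gtrsim10^2$ its magnitude is at least about $10^{-4}$, the size needed for resonant production of sterile neutrino dark matter \cite{kkm}. At $Y=10^4$, with equalized flavours, the helium fraction must exceed its standard value by at least $8\times10^{-4}$. The present uncertainty is $1.3\times10^{-3}$, so an improvement by a factor of a few would test this case for every choice of the SUSY breaking scales with $\omega\le1\TeV$.

\end{document}
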